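\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Entanglement from Matchings: Deterministic Graphs of Asymptotically Maximum Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deterministic Graphs of Asymptotically Maximum Rank-Width}
\institute{}
\maketitle

\begin{abstract}
We prove that in Morgenstern's Ramanujan graphs of characteristic two, the rank of every cut equals, up to a factor $1-o(1)$, the size of a maximum matching across that cut. This gives deterministic $\Delta$-regular graphs of rank-width $(\frac13-O(1/\Delta))n$. No graph exceeds $\lceil n/3\rceil$, and we show that the loss $1/\Delta$ has the optimal order. The corresponding graph states take $\Delta$ CZ layers to prepare and are almost maximally entangled across all bipartitions. For general two-qubit gates, we show that depth $\Theta(\log(1/\eta))$ is necessary and sufficient for entanglement width $(\frac13-\eta)n$, again with a deterministic construction.
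\keywords{rank-width \and graph state \and Ramanujan graph \and matching}
\end{abstract}

\section{Introduction}

\emph{Entanglement} limits what tensor networks can simulate. For a graph state $\ket G$, the entanglement entropy across a bipartition is the $\F_2$-rank of the corresponding cut of $G$ \cite{HEB04}, and the \emph{entanglement width} is the \emph{rank-width} $\rw(G)$ of Oum and Seymour \cite{OS06,VDVB07}. The degree of $G$ governs the depth needed to prepare $\ket G$. How much entanglement width can a given depth produce, and can a deterministic construction reach that amount?

Every $n$-vertex graph has rank-width at most $\lceil n/3\rceil$. Lee, Lee and Oum \cite{LLO12} showed that random graphs of growing average degree come within $o(n)$ of this value. On the deterministic side, Cam, Gavoille, Le~Borgne and Martiel \cite{CGLM26} recently proved that the $5$-regular Ramanujan graphs of Morgenstern \cite{Mor94} have rank-width at least $n/15$.

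Their proof follows Jel\'inek \cite{Jel10} in finding a large triangular submatrix in each cut. Such certificates cannot approach $n/3$ in good expanders. A triangular submatrix of order $r$ contains a zero block of order $\lfloor r/2\rfloor$, so in a $\Delta$-regular Ramanujan graph Eq.~\eqref{eq:mix} below forces $r=O(n/\sqrt\Delta)$.

We show that in Morgenstern's graphs \emph{every} matching certifies rank, triangular or not. As a result, we determine the trade-off between depth and entanglement width in two circuit models (Table~\ref{tab}).

\begin{table}[ht]
\caption{Entanglement width and two-qubit gate depth, with all-to-all connectivity. In the last two rows, the loss relative to $n/3$ is optimal up to a constant factor for CZ circuits, and up to a constant in the exponent for arbitrary circuits.}\label{tab}
\centering
\begin{tabular}{||c c c c||}\hline
State & Deterministic? & Entanglement width & Depth\\\hline\hline
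$G(n,1/2)$ \cite{LLO12} & no & $n/3-O(1)$ & $O(n)$\\
$G(n,p)$, $1/n\ll p\le1/2$ \cite{LLO12} & no & $n/3-o(n)$ & unbounded\\
Hypercube \cite{CGLM26} & yes & $\Theta(n/\sqrt{\log n})$ & $O(\log n)$\\
Morgenstern, degree $5$ \cite{CGLM26} & yes & $\ge n/15$ & $O(1)$\\\hline\hline
Morgenstern, degree $\Delta$ (\textbf{new}) & yes & $\ge(\frac13-\frac2\Delta-o(1))n$ & $\Delta$\\
CNOT circuit (\textbf{new}) & yes & $\ge(\frac13-2^{-\Omega(D)})n$ & $D$\\\hline
\end{tabular}
\end{table}

\subsection{Main technical results}

Throughout, $q\ge2$ is a power of two and $d\ge2$ is even. Morgenstern's graph $M(q,d)$, defined in Section~\ref{sec:mor}, is $(q+1)$-regular and has $q^{3d}-q^d$ vertices. We put
\[
\eps=\eps(q,d)=3\sqrt{(q+1)/d},
\]
which is $O(1/\sqrt{\log n})$ in the number $n$ of vertices when $q$ is fixed.

Write $\rho_G(X)$ for the cut-rank of $X$, and $\nu_G(X)$ for the size of a maximum matching between $X$ and its complement $\oX$. For a matrix $W$, write $\nu(W)$ for the largest number of nonzero entries with no two in the same row or column.

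\begin{theorem}\label{thm:rank}
If the support graph of a binary matrix $W$ has a locally injective homomorphism to $M(q,d)$, then $\rank_{\F_2}W\ge(1-\eps)\,\nu(W)$. In particular, every cut of every subgraph or lift $G$ of $M(q,d)$ satisfies
\[
(1-\eps)\,\nu_G(X)~\le~\rho_G(X)~\le~\nu_G(X).
\]
\end{theorem}

Expansion controls matchings well, and this gives the following.

\begin{theorem}\label{thm:cuts}
Let $G=M(q,d)$ have $n$ vertices and degree $\Delta=q+1$. Every set $X$ with $|X|\le n/2$ satisfies $\rho_G(X)\ge(1-8/\Delta-\eps)|X|$. Moreover,
\[
\rw(G)~\ge~(1-\eps)\,c_q\,n,\qquad\text{where}\quad c_q=\frac{(q-1)^2}{3(q^2+4q+1)}~\ge~\frac13-\frac2\Delta .
\]
\end{theorem}

Taking $q=\Theta(d^{1/3})$ gives deterministic graphs of rank-width $n/3-o(n)$, which is asymptotically maximum. For bounded degree, we obtain the order of the second term.

\begin{theorem}\label{thm:degree}
Fix $\Delta\ge3$ and let $n$ be large enough. The largest rank-width $w$ of an $n$-vertex graph of maximum degree at most $\Delta$ satisfies
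\[
\Big(\frac13-\frac4\Delta\Big)n~\le~w~\le~\Big(\frac13-\frac1{9\Delta+12}\Big)n+1 .
\]
A graph meeting the lower bound can be constructed deterministically in polynomial time.
\end{theorem}

Gates that do not commute reach the same entanglement exponentially faster. Our circuits act on a product state and use no ancillas or measurements.

\begin{theorem}\label{thm:circuit}
For every $0<\eta<1/3$ and infinitely many $n$, one can construct deterministically in polynomial time a CNOT circuit of depth $O(\log(1/\eta))$ whose output on $\ket0^{\otimes n/2}\ket+^{\otimes n/2}$ has entanglement entropy at least
\[
\min(|X|,|\oX|)-\eta n
\]
across every bipartition. Its entanglement width is thus at least $(\frac13-\eta)n$.

Conversely, any depth-$D$ circuit of two-qubit gates on $n\ge5$ qubits produces entanglement width at most $\big(\frac13-\frac1{9\cdot2^D+3}\big)n+1$.
\end{theorem}

To prove Theorem~\ref{thm:rank}, we replace each nonzero entry of $W$ by a block of polynomials in a variable $t$, obtained from a symmetric power of the generator on that edge. Near $t=1$, the blocks are degenerate enough for a flow to certify a large rank. At the value $t=\theta$ that defines the graph, the block matrix is equivalent to a direct sum of copies of $W$. Since $\theta$ has large algebraic degree, little rank is lost there.

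Relations between rank and matchings have been studied for sparse \emph{random} matrices \cite{BLS11,CEGHR20}, and min-cut formulas for entanglement are known for \emph{random} tensor networks of large bond dimension \cite{HNQTWY16}. Theorem~\ref{thm:rank} concerns a fixed binary matrix and all its submatrices at once.

Several ingredients have precedents. Bounding a kernel through a determinant underlies L\"uck's approximation theorem \cite{Luc94} and the constructions of rank extractors and subspace designs \cite{GR08,GK16}. Coefficient systems that become trivial modulo the level are a classical tool in the cohomology of arithmetic groups \cite{AS86}. Vertex potentials are used to find leading terms of determinants in Murota's combinatorial relaxation \cite{Mur00}.

\section{Preliminary Notions}

\subsection{Cut-rank and rank-width}

Graphs are finite and simple. Let $G=(V,E)$ have adjacency matrix $A$. The \emph{cut-rank} $\rho_G(X)$ is the $\F_2$-rank of the submatrix $A[X,\oX]$.

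Consider a tree with leaf set $V$ whose other nodes have degree three. Each of its edges splits $V$ into two sets. The \emph{rank-width} is the minimum, over such trees, of the largest cut-rank of these splits. It does not increase when vertices are deleted.

The \emph{entanglement width} of a pure state is defined in the same way, using the base-two logarithm of the Schmidt rank. For $\ket G$, this logarithm and the entanglement entropy both equal $\rho_G(X)$ \cite{HEB04,VDVB07}.

\begin{lemma}[Folklore, see {\cite[Lemma 2.1]{LLO12}}]\label{lem:balanced}
Every such tree with $n\ge2$ leaves has an edge with at least $n/3$ leaves on each side.
\end{lemma}

\subsection{Matchings}

The \emph{support graph} of a matrix $W$ is the bipartite graph on its rows and columns, with an edge for each nonzero entry. Its matching number is $\nu(W)$, and $\rank W\le\nu(W)$ by expansion of minors.

By K\H onig's theorem, if $W$ has row set $X$ and column set $Y$, then there are $S\subseteq X$ and $T\subseteq Y$ with $W[S,T]=0$ and $\nu(W)=|X|+|Y|-|S|-|T|$.

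\subsection{Isoperimetric inequalities}

Call a $\Delta$-regular graph a \emph{$\beta$-expander} if its adjacency matrix has norm at most $\beta\Delta$ on the vectors of sum zero, where $0<\beta<1$. The expander mixing lemma (see \cite[Section 4.3]{BH12}) implies that if no edge joins two sets of sizes $sn$ and $tn$, then
\begin{equation}\label{eq:mix}
st~\le~\beta^2(1-s)(1-t).
\end{equation}

\begin{lemma}\label{lem:match}
In an $n$-vertex $\beta$-expander $G$, every set $X$ with $|X|\le n/2$ satisfies
\[
\nu_G(X)~\ge~\frac{1-\beta^2}{1+\beta^2|X|/|\oX|}\,|X| .
\]
If also $|X|\ge n/3$, then $\nu_G(X)\ge\frac{1-\beta^2}{3+3\beta^2/2}\,n$.
\end{lemma}

\begin{proof}
Put $x=|X|/n$ and $v=\nu_G(X)/n$. K\H onig's theorem gives $S\subseteq X$ and $T\subseteq\oX$, of densities $s$ and $t$, with no edge between them and $s+t=1-v$. Since $(1-s)(1-t)=v+st$, Eq.~\eqref{eq:mix} reads $(1-\beta^2)st\le\beta^2v$.

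We have $x-v\le s\le x$. By concavity of $s\mapsto s(1-v-s)$ and $x\le1/2$, it follows that $st\ge(x-v)(1-x)$. Solving for $v$ gives
\[
v~\ge~\frac{1-\beta^2}{1/x+\beta^2/(1-x)},
\]
which is the first claim. The denominator is convex in $x$. On $[\frac13,\frac12]$ it is therefore at most $\max(3+\frac32\beta^2,\,2+2\beta^2)=3+\frac32\beta^2$. \qed
\end{proof}

\subsection{Morgenstern's graphs}\label{sec:mor}

Let $K=\F_{q^2}\subseteq\F_{q^d}$. Choose $\theta\in\F_{q^d}$ of degree $d$ over $\F_q$, so that $\theta$ has degree $d/2$ over $K$. The set of \emph{colours} is $\mu=\{b\in K:b^{q+1}=1\}$, of size $q+1$. For $b\in\mu$, put
\[
S_b(t)=\begin{pmatrix}1&b\\ b^{-1}t&1\end{pmatrix}.
\]
In characteristic two, $\det S_b(t)=1+t$ and $S_b(t)^2=(1+t)I$. Let $\tau\in\F_{q^d}$ be the square root of $1+\theta$. The matrices $s_b=\tau^{-1}S_b(\theta)$ are then involutions in $\mathrm{SL}_2(\F_{q^d})=\mathrm{PSL}_2(\F_{q^d})$. The graph $M(q,d)$ has this group as vertex set, and an edge $\{g,gs_b\}$ of colour $b$ for every $g$ and $b$.

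\begin{lemma}[Morgenstern {\cite[Theorem 5.13]{Mor94}}]\label{lem:mor}
The graph $M(q,d)$ is a connected nonbipartite $(q+1)$-regular Ramanujan graph. That is, it is a $\beta$-expander with $\beta=2\sqrt q/(q+1)$.
\end{lemma}

Morgenstern writes $b=\gamma+\delta\mathbf i$, where $\gamma,\delta\in\F_q$ and $\mathbf i$ has conjugate $\mathbf i+1$ over $\F_q$. His equation on $(\gamma,\delta)$ says that $b$ has norm one, so his lower left entry $(b+\delta)\theta$ is $b^{-1}\theta$. The graph can be built in time polynomial in its order.

A homomorphism $v\mapsto g_v$ from a graph $H$ to $M(q,d)$ is \emph{locally injective} if it is injective on the neighbours of each vertex. Equivalently, colouring each edge $e=xy$ of $H$ by the $b(e)$ with $g_y=g_xs_{b(e)}$ gives a proper edge colouring. Subgraphs and lifts (covering graphs) of $M(q,d)$ have such a homomorphism, and so do the support graphs of their cuts.

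\section{Lower-Bounding Cut-Rank from Matchings}

In this section $\Delta=q+1$, except in the proof of Theorem~\ref{thm:degree}.

\subsection{Symmetric powers of the generators}

Let $N$ be a power of two and $k=N-1$. For $w=(w_0,w_1)^T$, let $\mathbf m(w)$ be the column vector $(w_0^{k-i}w_1^i)_{0\le i\le k}$. Given a $2\times2$ matrix $S$ over a commutative ring of characteristic two, define the $N\times N$ matrix $\sigma(S)$ by the polynomial identity
\[
\mathbf m(Sw)=\sigma(S)\,\mathbf m(w).
\]
Then $\sigma(I)=I$ and $\sigma(SS')=\sigma(S)\sigma(S')$. The entries of $\sigma(S)$ are homogeneous of degree $k$ in those of $S$. All the coefficients $\binom ki$ are odd, so $\mathbf m(w')^T\mathbf m(w)=(w'^Tw)^k$. Applying this to both sides of $w'^T(Sw)=(S^Tw')^Tw$ gives $\sigma(S^T)=\sigma(S)^T$.

Put $\pi=1+t$. Direct multiplication shows that
\[
S_b(t)=P_b\begin{pmatrix}1&0\\0&\pi\end{pmatrix}Q_b,\qquad
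P_b=\begin{pmatrix}1&0\\b^{-1}&b^{-1}\end{pmatrix},\qquad
Q_b=\begin{pmatrix}1&b\\1&0\end{pmatrix}.
\]
Hence
\begin{equation}\label{eq:layers}
\sigma(S_b(t))=\sum_{j=0}^k\pi^j\,u_{b,j}v_{b,j}^T ,
\end{equation}
where $u_{b,j}$ is column $j$ of $\sigma(P_b)$ and $v_{b,j}^T$ is row $j$ of $\sigma(Q_b)$. Identify $K^N$ with the polynomials in $z$ of degree less than $N$. Setting $w=(1,z)^T$ and using $\sigma(P_b)^T=\sigma(P_b^T)$, we get
\[
u_{b,j}=(1+z/b)^{k-j}(z/b)^j,\qquad v_{b,j}=(1+bz)^{k-j}.
\]

\begin{lemma}\label{lem:indep}
Let $(\ell_b)_{b\in\mu}$ be nonnegative integers with sum at most $N$. The vectors $u_{b,j}$ with $b\in\mu$ and $0\le j<\ell_b$ are linearly independent. The same holds for the vectors $v_{b,j}$.
\end{lemma}

\begin{proof}
For one colour the vectors are independent, because $\sigma(P_b)$ and $\sigma(Q_b)$ are invertible. Put $c_b=b^{-1}$ in the first case and $c_b=b$ in the second. A combination of the vectors of colour $b$ has the form $(1+c_bz)^{N-\ell_b}f_b$ with $\deg f_b<\ell_b$. Suppose that these combinations sum to zero.

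Since $N$ is a power of two, $(1+c_bz)^N\equiv1\pmod{z^N}$. Thus $\sum_bf_b(1+c_bz)^{-\ell_b}$ is divisible by $z^N$ in $K[[z]]$, and so is the polynomial
\[
\sum_bf_b\prod_{b'\ne b}(1+c_{b'}z)^{\ell_{b'}}.
\]
Its degree is less than $N$, so it is zero. The $c_b$ are distinct and nonzero, hence $(1+c_bz)^{\ell_b}$ divides $f_b$. This forces $f_b=0$ for every $b$. \qed
\end{proof}

\subsection{A matching-to-rank transfer theorem}

Let $W$ be as in Theorem~\ref{thm:rank}. Let $H$ be its support graph, with homomorphism $v\mapsto g_v$ and proper edge colouring $b(e)$. An edge $e$ has a row end $x(e)$ and a column end $y(e)$. Define a matrix $B(t)$ over $K[t]$, made of $N\times N$ blocks, by
\[
B(t)_{x,y}=\begin{cases}\sigma(S_{b(e)}(t))&\text{if $e=xy$ is an edge of $H$,}\\0&\text{otherwise.}\end{cases}
\]
Let $R$ be its rank over the field $K(t)$. We first bound $R$ from below.

\begin{lemma}\label{lem:potential}
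Assign a real number $\phi_v$ to each vertex of $H$, and put
\[
J=\{(e,j):e\in E(H),\ j\in\mathbb Z,\ 0\le j<\phi_{x(e)}+\phi_{y(e)}\}.
\]
Suppose that for each vertex $v$, at most $N$ pairs $(e,j)\in J$ have $e$ incident with $v$. Then $R\ge|J|$.
\end{lemma}

\begin{proof}
At a row vertex $x$, the incident edges have distinct colours. By Lemma~\ref{lem:indep}, the vectors $u_{b(e),j}$ with $(e,j)\in J$ and $x(e)=x$ are independent. Choose a dual family $u^*_{e,j}\in K^N$, so that $(u^*_{e,j})^Tu_{b(e'),j'}$ is $1$ if $(e,j)=(e',j')$ and $0$ for the other pairs of $J$ at $x$. Choose dual families $v^*_{e,j}$ at the column vertices in the same way.

Define a $J\times J$ matrix $Z$ by
\[
Z_{(e,j),(e',j')}=(u^*_{e,j})^T\,B(t)_{x(e),y(e')}\,v^*_{e',j'} .
\]
It is obtained by multiplying $B(t)$ on both sides by constant matrices, so $\rank Z\le R$.

An entry of $Z$ is zero unless $x(e)y(e')$ is an edge $h$ of $H$. In that case, expand it using Eq.~\eqref{eq:layers}. By duality, a term $\pi^i$ with $(h,i)\in J$ survives only if $(e,j)=(h,i)=(e',j')$, and then it has coefficient one. Every other term has $i\ge\phi_{x(e)}+\phi_{y(e')}$. Therefore
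\[
Z=\diag(\pi^j)_{(e,j)\in J}+Z',
\]
where each power of $\pi$ in $Z'_{(e,j),(e',j')}$ has exponent at least $\phi_{x(e)}+\phi_{y(e')}$. Now
\[
\det Z=\sum_{I\subseteq J}\det Z'[I,I]\prod_{(e,j)\in J\setminus I}\pi^j .
\]
A term of $\det Z'[I,I]$ uses every row and every column of $I$ once. Its exponent is thus at least $\sum_{(e,j)\in I}(\phi_{x(e)}+\phi_{y(e)})$, which exceeds $\sum_{(e,j)\in I}j$ when $I\ne\varnothing$. So the term with $I=\varnothing$ is the only one of lowest order, and $\det Z\ne0$. \qed
\end{proof}

Suitable potentials come from spreading a maximum matching as evenly as possible over the edges.

\begin{lemma}\label{lem:generic}
If $N>\Delta$, then $R\ge(N-\Delta)\,\nu(W)$.
\end{lemma}

\begin{proof}
Consider the real vectors $(f_e)_{e\in E(H)}$ with
\[
f_e\ge0,\qquad\sum_{e\ni v}f_e\le N-\Delta\ \text{ for all }v,\qquad\sum_ef_e=(N-\Delta)\nu(W).
\]
They form a polytope, which contains a multiple of a maximum matching. Let $f$ minimize $\frac12\sum_ef_e^2$ on it. The constraints are linear, so the Karush--Kuhn--Tucker conditions hold. They give real numbers $\lambda$, $a_v$ and $\gamma_e\ge0$ with
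\[
f_e=\lambda-a_{x(e)}-a_{y(e)}+\gamma_e\qquad\text{and}\qquad\gamma_ef_e=0 .
\]
With $\phi_v=\lambda/2-a_v$, this says that $f_e=\max(0,\phi_{x(e)}+\phi_{y(e)})$.

The set $J$ of Lemma~\ref{lem:potential} thus has exactly $\lceil f_e\rceil$ pairs on each edge $e$. Since $H$ has maximum degree at most $\Delta$, each vertex meets at most $(N-\Delta)+\Delta=N$ pairs. Hence $R\ge|J|\ge\sum_ef_e$. \qed
\end{proof}

It remains to return from the variable $t$ to the value $\theta$.

\begin{lemma}\label{lem:special}
Let $B$ be a matrix over $K[t]$ with entries of degree at most $h$ and with rank $R$ over $K(t)$. If $\alpha$ has degree $r$ over $K$, then $\rank B(\alpha)\ge(1-h/r)R$.
\end{lemma}

\begin{proof}
Take a nonsingular $R\times R$ submatrix $B'$, and let $c$ be the corank of $B'(\alpha)$. Row operations over $K(\alpha)$ make $c$ rows of $B'$ vanish at $\alpha$, so $(t-\alpha)^c$ divides $\det B'$. This nonzero polynomial has coefficients in $K$, so all $r$ conjugates of $\alpha$ are roots of multiplicity at least $c$. Its degree is at most $hR$, whence $cr\le hR$. \qed
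\end{proof}

\begin{proof}[Theorem~\ref{thm:rank}]
We may assume $\eps<1$. Choose the power of two $N=p\sqrt{\Delta d}$ with $\frac12\le p<1$. Then
\[
\frac\Delta N+\frac{2N}d=\Big(\frac1p+2p\Big)\sqrt{\frac\Delta d}~\le~\eps~<~1 .
\]
For an edge $e=xy$ we have $S_{b(e)}(\theta)=\tau s_{b(e)}=\tau g_x^{-1}g_y$. Therefore
\begin{equation}\label{eq:gauge}
B(\theta)=\tau^k\,\diag\big(\sigma(g_x)^{-1}\big)_x\cdot(W\otimes I_N)\cdot\diag\big(\sigma(g_y)\big)_y .
\end{equation}
Rank is unchanged by field extension, so $\rank B(\theta)=N\rank_{\F_2}W$. The entries of $B(t)$ have degree less than $N$, and $\theta$ has degree $d/2$ over $K$. Lemmas~\ref{lem:generic} and~\ref{lem:special} give
\[
\rank_{\F_2}W~\ge~\Big(1-\frac{2N}d\Big)\Big(1-\frac\Delta N\Big)\nu(W)~\ge~(1-\eps)\,\nu(W).
\]
The statement about cuts is the case $W=A[X,\oX]$. \qed
\end{proof}

\subsection{Explicit graphs of near-maximum rank-width}

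\begin{proof}[Theorem~\ref{thm:cuts}]
Again assume $\eps<1$. Lemma~\ref{lem:mor} gives $\beta^2=4q/(q+1)^2<4/\Delta$. For $|X|\le n/2$, Lemma~\ref{lem:match} yields
\[
\nu_G(X)\ge\frac{1-\beta^2}{1+\beta^2}|X|\ge(1-8/\Delta)|X|,
\]
and Theorem~\ref{thm:rank} gives the first claim. For this value of $\beta$ we have $(1-\beta^2)/(3+\frac32\beta^2)=c_q$. Every cut with $n/3\le|X|\le n/2$ therefore has rank at least $(1-\eps)c_qn$, and Lemma~\ref{lem:balanced} applies. Finally,
\[
c_q=\frac13-\frac{2q}{q^2+4q+1}\ge\frac13-\frac2\Delta .\qquad\qed
\]
\end{proof}

For the degree-five family studied in \cite{CGLM26}, we get $\rw(G)\ge n/11-o(n)$. With $q=\Theta(d^{1/3})$, we get $\rw(G)\ge n/3-O\big(n(\log\log n/\log n)^{1/3}\big)$.

The upper bounds in Theorems~\ref{thm:degree} and~\ref{thm:circuit} both follow from one decomposition.

\begin{lemma}\label{lem:upper}
Let $n\ge5$, $r\ge2$ and $m=\lfloor n/(3r+1)\rfloor$. Suppose that an $n$-qubit state has a set $U$ of at most $rm$ qubits such that every $X\supseteq U$ has Schmidt rank at most $2^{|X|-m}$. Then its entanglement width is at most $\frac n3-\frac n{9r+3}+1$.
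\end{lemma}

\begin{proof}
Put $a=\lceil(n-m)/3\rceil$, so that $a\ge rm\ge|U|$. Order the qubits starting with $U$. Let $X_1$ consist of the first $a+m$ of them, and split the others into two nonempty sets $X_2,X_3$ of size at most $a$. Arrange each $X_i$ in order along a caterpillar, and join the three caterpillars at a common node.

Each tree edge cuts off a single qubit or an initial segment $X$ of some $X_i$. If $|X|\le a$, its Schmidt rank is at most $2^a$. Otherwise $U\subseteq X\subseteq X_1$, and its Schmidt rank is at most $2^{|X|-m}\le2^a$. The width is thus at most $a\le(n-m+2)/3$, which gives the bound. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:degree}]
For the upper bound, take $r=\Delta+1$ in Lemma~\ref{lem:upper}, and let $U$ consist of any $m$ vertices together with their neighbours. If $X\supseteq U$, then $A[X,\oX]$ has $m$ zero rows, as required.

For the lower bound we use a theorem of O'Donnell and Wu \cite{OW20}, which derandomizes a theorem of Bordenave and Collins. Fix a connected $(q+1)$-regular graph and $\zeta>0$. Given $n'$, their deterministic polynomial-time algorithm outputs a lift with $(1+o(1))n'$ vertices whose new eigenvalues have absolute value at most $2\sqrt q+\zeta$.

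Let $q$ be the largest power of two with $q+1\le\Delta$. Then $\Delta\le2q$, so $c_q>\frac13-\frac4\Delta$. Apply the algorithm to $M(q,d)$, for a fixed $d$, with $n'=\lfloor(1-\zeta)n\rfloor$. Add isolated vertices to reach exactly $n$ vertices. Theorem~\ref{thm:rank} holds for the lift with the same $\eps(q,d)$. By Lemmas~\ref{lem:balanced} and~\ref{lem:match}, the rank-width is at least $(c_q-\zeta')n$ for large $n$, where $\zeta'\to0$ as $d\to\infty$ and $\zeta\to0$. Choose the constants $d$ and $\zeta$ so that $c_q-\zeta'\ge\frac13-\frac4\Delta$. \qed
\end{proof}

\section{Circuits of Optimal Depth}\label{sec:circuit}

Theorem~\ref{thm:rank} also applies to the linear system that describes a CNOT circuit, provided each wire follows an edge of $M(q,d)$. We use a second-order recurrence on one such graph.

\begin{proof}[Theorem~\ref{thm:circuit}]
\emph{Construction.} Put $\delta=\eta/2$ and $L=2+\lfloor4\log_{6/5}(1+4/\delta)\rfloor$. Take $q=16$ and any even $d$ with $\eps L\le\delta$. Let $V$ be the vertex set of $M(16,d)$, and put $m=|V|$ and $n=2m$. Single out two generators $s_+$ and $s_-$, and let $\Sigma$ be the set of the other fifteen.

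Starting from $z_0=0$ and any $z_1\in\F_2^V$, define $z_2,\dots,z_{L+1}\in\F_2^V$ by
\begin{equation}\label{eq:rec}
z_{j+1}(gs_+)+z_{j-1}(gs_-)+\sum_{s\in\Sigma}z_j(gs)=0\qquad(1\le j\le L,\ g\in V).
\end{equation}
One step can be done in place on two registers holding $z_{j-1}$ and $z_j$. For each $s\in\Sigma$, one CNOT layer adds $z_j(gs)$ to $z_{j-1}(gs_-)$ for all $g$. Relabelling the qubits of the target register then gives $z_{j+1}$.

After $15L$ layers, the input $\ket0^{\otimes m}\ket+^{\otimes m}$ has become the uniform superposition over the code $C$ of all pairs $(z_L,z_{L+1})$. Each step is invertible, so $\dim C=m$.

\emph{Rank.} For a set $Y$ of output coordinates, let $C(Y)$ be the subcode that vanishes on $Y$. It is isomorphic to the kernel of the matrix $W_Y$ of Eq.~\eqref{eq:rec}, with the columns of $z_0$ and of $Y$ removed.

Send row $(j,g)$ and column $(j,g)$ to the vertex $g$. The entries of a row then lie on edges of distinct colours. Column $(j,h)$ can meet only the rows $(j-1,hs_+)$, $(j+1,hs_-)$ and $(j,hs)$ for $s\in\Sigma$, which again use distinct colours. This homomorphism is locally injective, so Theorem~\ref{thm:rank} gives
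\[
\rank W_Y~\ge~\nu(W_Y)-\eps Lm~\ge~\nu(W_Y)-\delta m .
\]

\emph{Counting.} Lemma~\ref{lem:flow} in Appendix~\ref{app:flow} uses expansion to show that a maximum matching of $W_Y$ misses at most $\max(0,m-|Y|)+\delta m$ columns. Hence
\[
\dim C(Y)~\le~\max(0,m-|Y|)+2\delta m .
\]
The cosets of $C(X)\oplus C(\oX)$ in $C$ give a Schmidt decomposition of the output across $(X,\oX)$, with equal coefficients. For $|X|\le m$, the entropy is therefore
\[
m-\dim C(X)-\dim C(\oX)~\ge~|X|-4\delta m~=~|X|-\eta n .
\]
Lemma~\ref{lem:balanced} gives the entanglement width.

\emph{Upper bound.} We use a standard light-cone argument. Let $D\ge1$ and $r=2^D$, and choose any $m'=\lfloor n/(3r+1)\rfloor$ input qubits. Let $U$ be the union of their forward light cones, so that $|U|\le rm'$. Take the projector onto the initial state of these $m'$ qubits and conjugate it by the circuit. The result is supported on $U$, fixes the output state and has normalized trace $2^{-m'}$. On any $X\supseteq U$, the reduced state thus has rank at most $2^{|X|-m'}$, and Lemma~\ref{lem:upper} applies. \qed
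\end{proof}

\section{Quantum States Applications and Discussion}

\subsection{Graph state preparation}

The colour classes of $G=M(q,d)$ are $\Delta=q+1$ perfect matchings, so $\ket G$ is obtained from $\ket+^{\otimes n}$ in exactly $\Delta$ CZ layers. By Theorem~\ref{thm:cuts}, once $\Delta$ is a large enough constant and $d$ is large, \emph{every} set of at most half the qubits has at least a $1-\eta$ fraction of the maximum possible entropy.

An exact subcubic tree tensor network for $\ket G$, with one qubit per leaf, needs a bond of dimension at least $2^{(1/3-2/\Delta-o(1))n}$. For comparison, dimension $2^{\lceil n/3\rceil}$ suffices for every $n$-qubit state. Since $D$ layers of CZ gates create a graph of maximum degree at most $D$, Theorem~\ref{thm:degree} shows that CZ depth $\Theta(1/\eta)$ is necessary and sufficient for entanglement width $(\frac13-\eta)n$.

Cam et al.\ \cite{CGLM26} raise the problem of extending the anticoncentration of random regular graph states \cite{GHH25} to fixed families. Our method settles the exponential rate, for every choice of measurement angles.

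\begin{proposition}\label{prop:collision}
Let $G=M(q,d)$ have $n$ vertices and degree $\Delta$. Measure each qubit of $\ket G$ in an arbitrary basis of the $XY$-plane, and let $p$ be the distribution of the outcomes. Then
\[
\sum_zp(z)^2~\le~2^{-(1-5\sqrt{\Delta/d})\,n}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:collision}. This is weaker than the bound $O(2^{-n})$ used in sampling-hardness arguments, which we do not prove.

\subsection{Relation to other width parameters}

Using $\nu_G$ in place of $\rho_G$ in the definition of rank-width gives the maximum matching width $\mathrm{mmw}$. Vatshelle \cite{Vat12} showed that tree-width satisfies $\mathrm{tw}+1\le3\,\mathrm{mmw}$. By Theorem~\ref{thm:rank}, for $\eps<1$ every subgraph or lift $G$ of $M(q,d)$ with at least one edge satisfies
\[
\mathrm{mmw}(G)~\ge~\rw(G)~\ge~(1-\eps)\,\mathrm{mmw}(G)~\ge~\frac{1-\eps}3\,(\mathrm{tw}(G)+1).
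\]
For these graphs, the conversion from tree-width to rank-width thus has no loss that grows with the degree, once $d$ is large.

Every graph $H$ of maximum degree at most $q$ has a lift with the same property. By Vizing's theorem, $H$ has a proper edge colouring $b$ with colours in $\mu$. Join $(u,g)$ to $(v,gs_{b(uv)})$ for each edge $uv$ and each group element $g$. The second coordinate is a locally injective homomorphism to $M(q,d)$, and the number of sheets depends only on $q$ and $\eps$.

\subsection{Final remarks}

The error $\eps$ decays only as $1/\sqrt{\log n}$, so our bounds are asymptotic and say nothing at present experimental sizes. We do not know a deterministic construction that matches the value $n/3-O(1)$ of dense random graphs.

Theorem~\ref{thm:rank} uses the arithmetic of the graph through Eq.~\eqref{eq:gauge}, which requires the generators to be defined in characteristic two. Does a similar statement hold for the binary cut-rank of the Lubotzky--Phillips--Sarnak graphs?

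\appendix
\section{Deferred proofs}

\subsection{Matchings in the circuit}\label{app:flow}

We keep the notation of the construction in Section~\ref{sec:circuit}.

\begin{lemma}\label{lem:flow}
A maximum matching of $W_Y$ misses at most $\max(0,m-|Y|)+\delta m$ columns.
\end{lemma}

\begin{proof}
By K\H onig's theorem, the number of missed columns is $|S|-|\Gamma(S)|$ for some set $S$ of columns, where $\Gamma(S)$ is the set of adjacent rows. Call this number $\kappa m$, put $y=|Y|/m$, and suppose that $\kappa\ge\max(0,1-y)+\delta$.

Let $x_jm$ be the number of columns of $S$ in layer $j$, with $x_0=0$. Let $r_jm$ be the number of rows of $\Gamma(S)$ in layer $j$. Then $\kappa=\sum_{j=1}^{L+1}x_j-\sum_{j=1}^Lr_j$.

\emph{Expansion.} The generators $s_+$ and $s_-$ give $r_j\ge x_{j+1}$ and $r_j\ge x_{j-1}$. The graph generated by $\Sigma$ is $15$-regular, with nontrivial eigenvalues of absolute value at most $2\sqrt{16}+2=10$. It is thus a $\frac23$-expander. Apply Eq.~\eqref{eq:mix} to layer $j$ of $S$ and the rows of layer $j$ outside $\Gamma(S)$. With $h(x)=\min(x,1-x)$, this gives
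\[
r_j~\ge~\frac{x_j}{x_j+\frac49(1-x_j)}~\ge~x_j+\tfrac59x_j(1-x_j)~\ge~x_j+\tfrac14h(x_j).
\]
For $1\le j\le L$, put $a_j=r_j-x_{j+1}\ge0$ and $b_j=r_j-x_{j-1}\ge0$. For $0\le j\le L$, put $w_j=x_j+x_{j+1}$. When $1\le j<L$, we have both
\[
a_j+b_{j+1}\ge\tfrac14\big(h(x_j)+h(x_{j+1})\big)\qquad\text{and}\qquad a_j+b_{j+1}\ge|x_j-x_{j+1}| .
\]
Since $h$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq:grow}
\min(w_j,2-w_j)~\le~h(x_j)+h(x_{j+1})+|x_j-x_{j+1}|~\le~5(a_j+b_{j+1}).
\end{equation}

\emph{Partial sums.} Write $a_{\le j}$, $a_{>j}$, $b_{\le j}$ and $b_{>j}$ for the partial sums of the two sequences. We have $w_0=\kappa+a_{>0}$ and $w_j-w_{j-1}=b_j-a_j$. Hence
\[
w_j=\kappa+a_{>j}+b_{\le j}\qquad\text{and}\qquad w_0+w_L-w_j=\kappa+a_{\le j}+b_{>j}.
\]
Now $w_0\le1$, and $w_L\le2-y$ because $S$ avoids $Y$. So all the partial sums are at most $2$, and the assumption on $\kappa$ gives
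\[
\min(w_j,2-w_j)~\ge~\delta+\min(a_{\le j},a_{>j})+\min(b_{\le j},b_{>j}).
\]
Together with Eq.~\eqref{eq:grow}, this shows that each $j$ with $1\le j<L$ satisfies one of
\[
5a_j\ge\tfrac\delta2+a_{\le j},\quad 5a_j\ge\tfrac\delta2+a_{>j},\quad 5b_{j+1}\ge\tfrac\delta2+b_{\le j},\quad 5b_{j+1}\ge\tfrac\delta2+b_{>j}.
\]
The four right-hand sides are monotone sequences with values in $[\frac\delta2,\frac\delta2+2]$. Each time one of these inequalities holds, its right-hand side changes by a factor at least $6/5$ in the step that adds or removes the term on the left. Each inequality therefore holds for at most $\log_{6/5}(1+4/\delta)$ indices. Thus $L-1\le4\log_{6/5}(1+4/\delta)$, contrary to the choice of $L$. \qed
\end{proof}

\subsection{The collision probability}\label{app:collision}

\begin{proof}[Proposition~\ref{prop:collision}]
We may assume $5\sqrt{\Delta/d}<1$. Let qubit $v$ be measured with the observable $O_v=\cos\alpha_v\,\mathsf X+\sin\alpha_v\,\mathsf Y$. By Parseval's identity,
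\[
2^n\sum_zp(z)^2=\sum_{x\in\F_2^V}\Big\langle\prod_{v:x_v=1}O_v\Big\rangle^2 .
\]
Up to a phase, the only Pauli operator with $\mathsf X$-part $x$ and nonzero expectation in $\ket G$ is the stabilizer $\mathsf X^x\mathsf Z^{Ax}$. The term indexed by $x$ is therefore zero unless the support of $Ax$ lies in that of $x$. In that case it is the product, over the support of $x$, of $\sin^2\alpha_v$ if $(Ax)_v=1$ and of $\cos^2\alpha_v$ otherwise.

This is the probability that $(A+\Lambda)x=0$, where $\Lambda$ is a diagonal binary matrix with independent entries and $\Pr[\Lambda_{vv}=1]=\sin^2\alpha_v$. Hence $2^n\sum_zp(z)^2=\mathbb E\,|\ker(A+\Lambda)|$. It suffices to show that $A+\Lambda$ has nullity at most $5n\sqrt{\Delta/d}$ for every $\Lambda$.

Choose $N$ as in the proof of Theorem~\ref{thm:rank}. Then $\Delta/N+4N/d\le5\sqrt{\Delta/d}<1$, so $N>\Delta\ge3$. Build $B(t)$ from $W=A$, substitute $\pi=\xi^2$, and put
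\[
\widetilde B(\xi)=B(1+\xi^2)+\xi^k\,\Lambda\otimes I_N .
\]
Eq.~\eqref{eq:gauge} holds for $\widetilde B(\tau)$ with $A+\Lambda$ in place of $W$. Thus $\rank\widetilde B(\tau)=N\rank(A+\Lambda)$.

Put $\ell=\lfloor N/\Delta\rfloor\le k/2$, and run the proof of Lemma~\ref{lem:potential} with all potentials equal to $\ell/2$. The added blocks are multiples of $\xi^k=\pi^{k/2}$, so they contribute only to $Z'$ and respect its bound on exponents. Hence $\widetilde B$ has rank at least $|J|=\Delta\ell n\ge(N-\Delta)n$ over $K(\xi)$.

The entries of $\widetilde B$ have degree less than $2N$ in $\xi$. Since $K(\tau)=K(\theta)$, the element $\tau$ has degree $d/2$ over $K$. Lemma~\ref{lem:special} now gives
\[
\rank(A+\Lambda)\ge\Big(1-\frac{4N}d\Big)\Big(1-\frac\Delta N\Big)n\ge\big(1-5\sqrt{\Delta/d}\big)n .\qquad\qed
\]
\end{proof}

\end{document}
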